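\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,slashed,enumitem}
\usepackage[mathscr]{eucal}
\usepackage[linktocpage]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Jret}{\mathfrak{J}^{\mathrm{ret}}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\verr}{\mathbf{v}_{\mathrm{err}}}
\newcommand{\scrP}{\mathscr{P}}
\newcommand{\scrG}{\mathscr{G}}
\newcommand{\scrN}{\mathscr{N}}
\newcommand{\lmin}{\ell_{\min}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sinc}{sinc}

\title[Homogeneous Solutions Without the Mass Cone Expansion]
{Homogeneous Solutions of the Linearized Field Equations
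Without the Mass Cone Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Finster's theorem that an electromagnetic wave coupled
to a cone of states in the Dirac sea can be corrected to a solution of the
linearized field equations of the causal action principle. The mass cone expansion
is replaced by an energy identity in momentum space and an approximation argument
of Runge type. As in the original proof, the equations hold up to a term which
decays on the scale~$\lmin$, or exactly in a Hilbert space completion.
We show that this term can be made arbitrarily small, but not zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In a {\em causal fermion system}, spacetime and the fields in it are encoded in a
family of wave functions, whose dynamics is governed by the {\em causal action principle}
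(see the textbooks~\cite{cfs, intro}). Small perturbations of a minimizer obey the
{\em linearized field equations}. Finster~\cite{source} studied these equations for
the regularized Dirac sea in Minkowski space and found far more homogeneous solutions
than classical electrodynamics would suggest. His main result~\cite[Theorem~10.1]{source}
starts from an electromagnetic plane wave which acts only on the states with
momenta in a narrow cone. It asserts that this perturbation~$\bv$ becomes a
solution after adding a correction~$\verr$ of lower order at large momenta.
These solutions underlie later work on collapse models~\cite{collapse} and on
quantum fields~\cite{fock}. Our purpose is to give a short proof of their existence.

We know of no proof other than that in~\cite{source}. It rests on the
{\em mass cone expansion}, a family of series expansions of convolution integrals
which are derived from light-cone expansions with unbounded line
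integrals~\cite[Section~9 and Appendices~C and~D]{source}. The correction is
built order by order and for each angular momentum mode.
Alternatively, it is obtained from the Fr\'echet--Riesz theorem. This gives the equations
only when tested with lower order perturbations, so that one must still
show that there are enough of them. The earlier work closest to our approach
is~\cite[\S3.10.3]{cfs} (see also~\cite[Section~10]{sector}), which asks what functions
on the light cone can be produced by perturbations on the mass shell.
The field equations are solved there to any order in the spacetime separation,
and an obstruction to solving them globally is pointed out.

In the continuum limit, a perturbation~$\bv$ enters the equations through one scalar
function~$r_\bv$, which we call its {\em residual}. It is evaluated on the light cone
with the tip removed,
\begin{equation} \label{Ldef}
L := \big\{ \xi=(t,\vec{\xi}\,) \;\big|\; \xi^2=0,\ |t| \geq \lmin \big\} \:.
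\end{equation}
Thus the problem is to cancel a given function on~$L$. Two observations suffice.
\begin{enumerate}[leftmargin=2.5em]
\item For lightlike~$\xi$, the function~$e^{ik\xi}$ solves the wave equation in~$k$.
By conservation of energy, a source {\em inside} the lower mass shell can therefore be
traded for a perturbation {\em on} the shell (Lemma~\ref{lemshell}).
\item Since~$L$ misses the time strip~$|t|<\lmin$, the Fourier transforms of such sources
are dense on~$L$ (Lemma~\ref{lemdense}).
\end{enumerate}
As a result, the residual of~$\bv$ never has to be computed. We only need to know
that, after a mollification, it decays quickly at infinity.

In this way we obtain, for every~$\kappa>0$, a lower order correction with
\begin{equation} \label{introbound}
\big| r_{\bv+\verr}(\xi) \big| \leq \kappa\, \exp \Big( -\big( |t|/\lmin \big)^{1/4} \Big)
\qquad \text{for all~$\xi \in L$}
\end{equation}
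(Theorem~\ref{thmmain}). This covers the whole parameter range of~\cite{source}.
It gives the theorem for both notions of solution used in the original proof, namely
modulo contributions which decay on the scale~$\lmin$, and weakly in a Hilbert space
completion (see Section~\ref{seclfe}). We do {\em not} prove that the residual vanishes
identically, as the words ``exact solution'' in the introduction of~\cite{source}
may suggest. That stronger statement is false (Proposition~\ref{prpnogo}).

From~\cite{source} we take the definitions and the idea of using the wave equation in
momentum space, but no lemmas. The other ingredients are classical.
Lemma~\ref{lemdense} follows the duality proof of Runge's
theorem~\cite[Chapter~13]{rudin} and is akin to the Reeh--Schlieder theorem~\cite{reeh}.
The rapid decay of massive waves in lightlike directions is familiar from
scattering theory~\cite{ruelle}, and products like~\eqref{chidef} were used by
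Ingham~\cite{ingham}.

Section~\ref{secprelim} collects the definitions. Section~\ref{secwaves} contains
three lemmas on Fourier integrals, from which the theorem is deduced in
Section~\ref{sechom}. In Section~\ref{secconclude} we discuss the limits of the result.

\section{Preliminaries} \label{secprelim}
\subsection{Retarded Jets}
We write~$k\xi = k^0 t - \vec{k}\cdot\vec{\xi}$ for the Minkowski product, extended
bilinearly to complex vectors. Minkowski space is denoted by~$M$ and momentum space
by~$\hat{M}$. A star is the adjoint with respect to the spin inner product, for which the
Dirac matrices are symmetric, and~$\sinc x := (\sin x)/x$.
We fix masses~$m_1, m_2, m_3>0$ and lengths~$\varepsilon, \lmin>0$.
Constants~$c, C>0$ may depend on all fixed data.
The vacuum is described by the kernel
\begin{gather*}
P(\xi) = \sum_{\alpha=1}^3 \int (\slashed{k}+m_\alpha)\, e^{\varepsilon k^0 + ik\xi}\, d\mu_{m_\alpha}(k)\:, \\
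\text{where} \qquad d\mu_m(k) := \delta(k^2-m^2)\, \Theta(-k^0)\, \frac{d^4k}{(2\pi)^4} \:.
\end{gather*}
Thus~$d\mu_m = (2\pi)^{-4}\, d^3k/(2\omega)$ on the shell~$k^0=-\omega$,
where~$\omega := (m^2+|\vec{k}|^2)^{1/2}$.

Fix a momentum~$q \neq 0$. A {\em jet}~$\bv$ is a family of smooth functions~$g^{\beta\alpha}_{\pm q}$
on~$\hat{M}$, with~$\alpha,\beta \in \{1,2,3\}$, taking values in the $4\times4$-matrices.
It perturbs the kernel by
\begin{gather}
(\scrP\bv)(\xi) := \delta_q P(\xi) + \delta_{-q} P(-\xi)^* \:, \qquad \text{where} \notag \\
\delta_q P(\xi) := e^{\frac{i}{2} q\xi} \sum_{\alpha,\beta} \lim_{\sigma \searrow 0}
\int \frac{g_q^{\beta\alpha}(k)\, (\slashed{k}+m_\alpha)}{(k+q)^2 - m_\beta^2 + i\sigma\,(k^0+q^0)}\:
e^{\varepsilon k^0 + ik\xi}\, d\mu_{m_\alpha}(k) \:. \label{Pdef}
\end{gather}
Let~$h^{\beta\alpha}_{\pm q}(k) \in \C^4$ be the vector with components
$\frac{1}{4} \Tr \big( \gamma^j g^{\beta\alpha}_{\pm q}(k)\, (\slashed{k}+m_\alpha) \big)$.\footnote{In~\cite[Section~7.2]{source}
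the last factor is written as~$\slashed{k}-m_\alpha$. For the jets used below, this sign
affects neither the conditions in Definition~\ref{defret} nor the functions~$\Phi$.}
For~$\vec{n} \in S^2$ we set~$\hat{p} := (-1,\vec{n})$.

\begin{Def}[{\cite[Definition~7.1]{source}}] \label{defret}
The space~$\Jret$ of {\bf retarded jets} consists of the jets with the following
two properties.
\begin{enumerate}[label={\rm(\roman*)},leftmargin=2.5em]
\item There are~$\Phi^{\beta\alpha}_{\pm q} \in C^\infty(S^2,\C)$ such that, for
every~$\vec{n} \in S^2$ and as~$\lambda \to \infty$,
\[ h^{\beta\alpha}_{\pm q} \big( p \mp \tfrac{q}{2} \big)
= \lambda^2\, \Phi^{\beta\alpha}_{\pm q}(\vec{n})\, \hat{p} + O(\lambda)
\qquad \text{at} \quad p = \big( -\sqrt{\lambda^2+m_\alpha^2},\, \lambda\vec{n} \big) \:. \]
\item If~$2pq = m_\beta^2-m_\alpha^2$, then
$h^{\beta\alpha}_q(p-\frac{q}{2}) = \overline{h^{\alpha\beta}_{-q}(p+\frac{q}{2})}$.
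Moreover, the function~$\big( \Phi^{\beta\alpha}_q - \overline{\Phi^{\alpha\beta}_{-q}} \,\big)/(\hat{p}q)$
is smooth on~$S^2$.
\end{enumerate}
\end{Def} \noindent
We call a retarded jet {\em phase-free} if all its functions~$\Phi^{\beta\alpha}_{\pm q}$ vanish.
This is what was meant by ``lower order'' in the introduction.

\subsection{The Linearized Field Equations in the Continuum Limit} \label{seclfe}
The leading part of~$\scrP\bv$ is a direction-dependent phase transformation. It
leaves the causal action unchanged and is subtracted.
Carrying out the line integrals in~\cite[Definition~8.1]{source}, it is given for~$\xi \in L$ by
\begin{equation} \label{Gdef}
(\scrG\bv)(\xi) := -\frac{t}{6\, q\xi} \sum_{\alpha,\beta}
\Big( \Phi^{\beta\alpha}_q(\vec{n})\, e^{\frac{i}{2}q\xi}
- \overline{\Phi^{\alpha\beta}_{-q}(\vec{n})}\, e^{-\frac{i}{2}q\xi} \Big)\, P(\xi) \:,
\end{equation}
where~$\vec{n} := -\vec{\xi}/t$, so that~$\xi = -t\hat{p}$. The {\em residual}
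\[ r_\bv(\xi) := \frac{1}{4} \Tr \big( \slashed{\xi}\, (\scrP\bv - \scrG\bv)(\xi) \big) \:,
\qquad \xi \in L \:, \]
is real-linear in~$\bv$. In the continuum limit, the second variation of the causal action
is the positive semi-definite form~\cite[Section~8.2]{source}
\[ B(\bu,\bv) = \frac{8}{\pi^2 \varepsilon^3} \re \int_M
r_\bu(\xi)\, \overline{\big( c_1\, r_\bv(\xi) + c_2\, r_\bv(-\xi) \big)}\:
\frac{\eta_{\min}(t)^2}{|t|^3}\: \delta(\xi^2)\, d^4\xi \:. \]
Here~$c_1>0$ and~$|c_2| \leq c_1$, and~$\eta_{\min}$ is an even smooth function which
vanishes for~$|t| \leq \lmin$ and equals one for~$|t| \geq 2\lmin$.
Since~$\delta(\xi^2)\, d^4\xi = \frac{1}{2}|t|\, dt\, d\vec{n}$,
\begin{equation} \label{Bsup}
B(\bv,\bv) \leq C\, \sup_L |r_\bv|^2 \:.
\end{equation}

The homogeneous linearized field equations read~$B(\,.\,,\bv)=0$. They hold if~$r_\bv$
vanishes on~$L$. In~\cite{source} they are solved in two senses, which correspond to
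the two alternatives in the proof of~\cite[Theorem~10.1]{source}.
\begin{itemize}[leftmargin=3em]
\item[(S1)] {\em Modulo localized contributions.} Contributions which decay in position
space on the scale~$\lmin$ are discarded~\cite[Section~9.2]{source}. They occur as error
terms of the mass cone expansions~\cite[Theorems~9.3 and~9.5--9.7]{source}.
We use the following quantitative form of this condition,
\begin{equation} \label{Wdef}
|r_\bv| \leq \kappa\, W \quad \text{on~$L$}\:, \qquad
W(t) := \exp \Big( -\big( |t|/\lmin \big)^{1/4} \Big) \:.
\end{equation}
It implies that~$|r_\bv| \leq \kappa\, (4n)!\, (\lmin/|t|)^n$ for all~$n$ at once.
\item[(S2)] {\em Weakly in a Hilbert space.} Take the retarded jets whose residual is
square integrable for the measure in~$B$, divide by the null space of~$B$ and complete.
The correction is sought in the resulting Hilbert
space~$\mathfrak{h}$ (see~\cite[Sections~5.1 and~8.2]{source}).
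\end{itemize}

\section{Waves of Negative Frequency on the Light Cone} \label{secwaves}
For~$R>0$, let~$\scrN_R$ be the space of all functions
\[ f(\xi) = \int_{\hat{M}} \hat{f}(k)\, e^{ik\xi}\, \frac{d^4k}{(2\pi)^4}
\qquad \text{with} \qquad \hat{f} \in C^\infty_c \big( \{ k^0 < -|\vec{k}| - R \} \big) \:. \]

\subsection{Moving a Source to the Mass Shell}
\begin{Lemma} \label{lemshell}
For every~$m>0$ and~$f \in \scrN_m$ there is~$b \in C^\infty_c(\hat{M},\C^4)$ such that
\[ t\, f(\xi) = \int \big( b(k)\,\xi \big)\, e^{ik\xi}\, d\mu_m(k) \qquad \text{whenever~$\xi^2=0$}\:. \]
\end{Lemma}
\begin{proof}
All derivatives act on~$k$. The function~$\hat{f}$ is supported in the
region~$\Omega := \{k^0 < -\omega\}$ bounded by the mass shell. Let~$\phi$ be the retarded
solution of~$\Box\phi = \hat{f}$. It is smooth and vanishes for sufficiently negative~$k^0$.
Hence its support meets~$\overline{\Omega}$ in a compact set.
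For~$\xi^2=0$, the function~$\psi(k) := e^{ik\xi}$ satisfies~$\Box\psi=0$, so that
\[ \hat{f}\, \partial_0\psi = \partial_0 \big( \partial_0\phi\, \partial_0\psi + \nabla\phi\cdot\nabla\psi \big)
- \nabla \cdot \big( \partial_0\phi\, \nabla\psi + \partial_0\psi\, \nabla\phi \big) \:. \]
We integrate over~$\Omega$ and apply the divergence theorem, the outward surface element
being~$(1,\vec{k}/\omega)\, d^3k$. Since~$\partial_0\psi = it\psi$
and~$\nabla\psi = -i\vec{\xi}\,\psi$, we obtain
\[ t \int_\Omega \hat{f}\, \psi\, d^4k = \int_{\partial\Omega}
\Big( t\, \big( \omega\, \partial_0\phi - \vec{k}\cdot\nabla\phi \big)
- \vec{\xi} \cdot \big( \omega\, \nabla\phi - \vec{k}\, \partial_0\phi \big) \Big)\, \psi\: \frac{d^3k}{\omega} \:. \]
Thus we may take~$b = 2\, \big( \omega\, \partial_0\phi - \vec{k}\cdot\nabla\phi,\
\omega\, \nabla\phi - \vec{k}\, \partial_0\phi \big)$, multiplied by a test function which
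equals one on the compact set~$\operatorname{supp}\phi \cap \partial\Omega$.
\end{proof}

\subsection{Approximation Away from the Origin}
Let~$C_0(L)$ be the space of continuous functions on~$L$ which vanish at infinity,
with the supremum norm.
\begin{Lemma} \label{lemdense}
For every~$R>0$, the restrictions of the functions in~$\scrN_R$ to~$L$ are dense in~$C_0(L)$.
\end{Lemma}
\begin{proof}
By the theorems of Hahn--Banach and Riesz--Markov, it suffices to show that a finite
complex measure~$\nu$ on~$L$ which annihilates~$\scrN_R$ is zero.
The bounded continuous function~$\hat{\nu}(k) := \int e^{ik\xi}\, d\nu(\xi)$ vanishes
for~$k^0 < -|\vec{k}|-R$. Fix such a~$k$ and set
\[ G(s) := \hat{\nu}(k^0-s, \vec{k}\,) \:, \qquad
H(z) := \int_L \frac{e^{ik\xi}}{i\,(t-z)}\: d\nu(\xi) \:. \]
The function~$H$ is holomorphic on~$\C \setminus \{t \in \R : |t| \geq \lmin\}$,
and this set is {\em connected}. By Fubini's theorem,
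\[ H(z) = \begin{cases} \displaystyle \phantom{-}\int_0^\infty e^{isz}\, G(s)\, ds & \text{if~$\im z>0$} \\[1em]
\displaystyle -\int_{-\infty}^0 e^{isz}\, G(s)\, ds & \text{if~$\im z<0$}\:. \end{cases} \]
As~$G(s)=0$ for~$s \geq 0$, the function~$H$ vanishes in the upper half plane, and
hence everywhere. Taking~$\im z=-1$, we see that the integrable function~$e^s\, G(s)$ has
zero Fourier transform. So~$\hat{\nu}$ vanishes on the whole line through~$k$ parallel to
the $k^0$-axis. These lines cover~$\hat{M}$, and therefore~$\nu=0$.
\end{proof}

\subsection{Decay in Lightlike Directions}
Given~$m>0$, we continue the mass shell analytically to the tube
$Z := \{ \vec{z} = \vec{k}+i\vec{y} \in \C^3 : |\vec{y}\,| \leq m/2 \}$ by
\[ k = (-\omega, \vec{z}\,) \:, \qquad \omega = \sqrt{m^2 + \vec{z}\cdot\vec{z}} \:, \qquad
E := \re\omega > 0 \:. \]
The real and imaginary parts of~$\omega^2$ give~$E^2 \geq |\vec{k}|^2 + \frac{3}{4} m^2$
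and~$E \im\omega = \vec{k}\cdot\vec{y}$. Hence
\begin{equation} \label{tube}
E - |\vec{k}| \geq \frac{3m^2}{8E} \qquad \text{and} \qquad
|\im\omega| \leq \frac{m\, |\vec{k}|}{2E} \leq \frac{m}{2} \:.
\end{equation}

\begin{Lemma} \label{lemdecay}
If the function~$a$ is holomorphic near~$Z$ and polynomially bounded on~$Z$, then
\[ \bigg| \int a(\vec{k})\, e^{\varepsilon k^0 + ik\xi}\, d\mu_m(k) \bigg| \leq C\, e^{-c\, |t|^{1/3}}
\qquad \text{for all~$\xi \in L$}\:. \]
\end{Lemma}
\begin{proof}
The integrand, including the factor~$1/(2\omega)$ in the measure, is holomorphic and decays
exponentially on~$Z$. By Cauchy's theorem in the direction of~$\vec{\xi}$, we may
integrate over~$\R^3 + i\vec{y}$ with~$\vec{y} = -m\, \vec{\xi}/(2|t|)$. There~\eqref{tube} yields
\[ \big| e^{\varepsilon k^0 + ik\xi} \big| = \exp \Big( -\varepsilon E + t \im\omega - \frac{m|t|}{2} \Big)
\leq \exp \Big( -\varepsilon E - \frac{3m^3\, |t|}{16\, E^2} \Big) \:. \]
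Distinguishing the cases~$E \geq |t|^{1/3}$ and~$E \leq |t|^{1/3}$, the right side
is at most~$e^{-\varepsilon E/2}\, e^{-c|t|^{1/3}}$. Since~$E \geq |\vec{k}|$, the first
factor bounds the remaining integral uniformly in~$\xi$.
\end{proof}

\section{Construction of Homogeneous Solutions} \label{sechom}
Let~$A \in \C^4$ be the amplitude of an electromagnetic wave in the Lorenz gauge,
\begin{equation} \label{maxwell}
qA = 0 = q^2 A \:,
\end{equation}
and set~$A_q := A$ and~$A_{-q} := \overline{A}$. Let~$\eta \in C^\infty(\hat{M},\R)$ satisfy
\begin{gather}
|\eta(p)| + \big( 1+|p^0| \big)\, |D\eta(p)| \leq C \:, \label{eta1} \\
\eta(\lambda\hat{p}) = \eta_\infty(\vec{n}) + O(1/\lambda) \qquad \text{with} \qquad
\eta_\infty \in C^\infty(S^2) \:. \label{eta2}
\end{gather}
The conical cutoff functions in~\cite[Section~10]{source} are of this type, whatever
their opening angle~$\vartheta$ and their threshold frequency~$\omega_{\min}$.
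Indeed, \eqref{eta1} consists of the first two of the derivative bounds imposed there.
Condition~\eqref{eta2} is tacit there: the limit appears in the statement of the theorem,
and the rate is forced by Definition~\ref{defret}~(i) wherever~$\hat{p}A \neq 0$.
Following~\cite{source}, we define the jet~$\bv[\eta]$ by
\begin{equation} \label{ansatz}
g^{\beta\alpha}_{\pm q} \Big( p \mp \frac{q}{2} \Big) = -\delta^{\beta\alpha}\,
\Big( \slashed{p} \pm \frac{\slashed{q}}{2} + m_\beta \Big)\, \slashed{A}_{\pm q}\; \eta(p) \:.
\end{equation}

\begin{Thm} \label{thmmain}
Under the assumptions~\eqref{maxwell}--\eqref{eta2}, the following statements hold.
\begin{enumerate}[label={\rm(\alph*)},leftmargin=2.5em]
\item The jet~$\bv := \bv[\eta]$ lies in~$\Jret$, and\footnote{The factor two is missing
in~\cite[Theorem~10.1]{source}, but appears in the example at the end
of~\cite[Section~8.1]{source}.}
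\begin{equation} \label{Phi}
\Phi^{\beta\alpha}_{\pm q}(\vec{n}) = -2\, \delta^{\beta\alpha}\, (\hat{p}A_{\pm q})\, \eta_\infty(\vec{n}) \:.
\end{equation}
\item For every~$\kappa>0$ there is a phase-free jet~$\verr \in \Jret$ such
that~$\bv+\verr$ solves the linearized field equations in the sense~{\rm(S1)},
\[ |r_{\bv+\verr}| \leq \kappa\, W \qquad \text{on~$L$}\:. \]
For this jet, the integrand in~\eqref{Pdef} has no poles on the mass shells.
\item As~$\kappa \to 0$, the jets~$\verr$ converge in~$\mathfrak{h}$. Their limit~$\bw$
gives a solution in the sense~{\rm(S2)}, i.e.\ $B(\bu, \bv+\bw)=0$ for all~$\bu \in \mathfrak{h}$.
\end{enumerate}
\end{Thm}

\begin{proof}
If~$A=0$, we take~$\verr=0$. Otherwise~$q^2=0$. All our jets will be diagonal
in~$\alpha$ and~$\beta$, so that at~$\sigma=0$ the denominators in~$\delta_{\pm q}P$
are~$\pm 2kq$. On the complexified shell of mass~$m=m_\alpha$, we know from~\eqref{tube} that
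\begin{equation} \label{nopole}
|kq| \geq |\re (kq)| \geq |q^0|\, \big( E - |\vec{k}| \big) \geq \frac{3m^2\, |q^0|}{8E} \:.
\end{equation}
Thus there are no poles, the function~$1/(kq)$ is polynomially bounded on~$Z$, and
by dominated convergence we may set~$\sigma=0$.

\smallskip\noindent
{\em Proof of}~(a). The trace formula for four Dirac matrices and~$qA=q^2=0$ give
\[ h^{\beta\alpha}_{\pm q} \Big( p \mp \frac{q}{2} \Big) = -\delta^{\beta\alpha}\, \eta(p)\,
\Big( 2\, (pA_{\pm q})\, p - (p^2-m_\alpha^2)\, A_{\pm q} \Big) \:. \]
In Definition~\ref{defret}~(i) we have~$p^2=m_\alpha^2$ and~$p = \lambda\hat{p} + O(1/\lambda)$.
Hence~\eqref{eta1} and~\eqref{eta2} yield property~(i) with~\eqref{Phi}.
The expressions for~$q$ and~$-q$ are complex conjugates of each other for all~$p$, which
gives property~(ii). We also record that~\eqref{Gdef} becomes
\begin{equation} \label{Gv}
(\scrG\bv)(\xi) = -i\, \eta_\infty(\vec{n})\, (A\xi)\, \sinc(q\xi/2)\, P(\xi) \:.
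\end{equation}

\smallskip\noindent
{\em Proof of}~(b). {\em Step~1: Mollifying the cutoff function.} Let
\[ \tilde{\eta}(p) := \frac{1}{\pi^2} \int_{\R^4} e^{-|y|^2}\, \eta(p-y)\, d^4y \:, \]
where~$|y|$ is the Euclidean norm. This function extends to an entire function
with~$|\tilde{\eta}(p)| \leq C e^{|\im p|^2}$. According to~\eqref{eta1},
\[ |D\eta(p-sy)| \leq C\; \frac{1+|y|}{1+|p^0|} \qquad \text{for~$0 \leq s \leq 1$}\:. \]
Therefore~$\tilde{\eta}$ satisfies~\eqref{eta1}, and~$|\tilde{\eta}(p)-\eta(p)| \leq C/(1+|p^0|)$.
In particular, it satisfies~\eqref{eta2} with the same limit~$\eta_\infty$.
By~(a), the jet~$\tilde{\bv} := \bv[\tilde{\eta}]$ is retarded, and~$\tilde{\bv}-\bv$ is phase-free.

In view of~\eqref{tube} and~\eqref{nopole}, Lemma~\ref{lemdecay} applies to the integrals
which make up~$\scrP\tilde{\bv}$. It also applies to~$P$, and thus
bounds~$\scrG\tilde{\bv} = \scrG\bv$ in~\eqref{Gv}. Absorbing powers of~$t$ into the exponential,
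we conclude that the continuous function~$r_{\tilde{\bv}}$ is~$O(e^{-c|t|^{1/3}})$.
Consequently, $r_{\tilde{\bv}}/W$ tends to zero at infinity.

\smallskip\noindent
{\em Step~2: Approximating the residual.} Cutting off~$r_{\tilde{\bv}}$ at large times, we
obtain~$T>0$ and a continuous function~$r$ on~$L$ with
\begin{equation} \label{half1}
r = 0 \quad \text{for~$|t| \geq T$} \qquad \text{and} \qquad
|r_{\tilde{\bv}} - r| \leq \frac{\kappa}{2}\, W \:.
\end{equation}
To pass from uniform to weighted approximation, we use the function
\begin{equation} \label{chidef}
\chi(t) := \prod_{j=1}^\infty \sinc \Big( \frac{t}{j^2\, T} \Big) \:,
\end{equation}
which is continuous and positive on~$[-T,T]$. It is the Fourier transform of an infinite
convolution of uniform distributions, a probability measure supported in~$[-2/T, 2/T]$.
If~$|t| \geq e\,TJ^2$, each of the first~$J$ factors has modulus at most~$1/e$.
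Hence~$|\chi(t)| \leq \exp \big( 1-\sqrt{|t|/(eT)} \big)$, so that~$|t\chi| \leq C_1 W$ for some~$C_1>0$.

Define~$F \in C_0(L)$ by~$F := e^{-\frac{i}{2}q\xi}\, r/(t\chi)$ for~$|t| \leq T$ and~$F := 0$ otherwise.
Lemma~\ref{lemdense} provides~$f \in \scrN_{m_1+2/T}$ with~$|F+f| \leq \kappa/(2C_1)$ on~$L$.
Then~$\chi f \in \scrN_{m_1}$, and
\begin{equation} \label{half2}
\big| r + e^{\frac{i}{2}q\xi}\, t\chi f \big| = |t\chi|\; |F+f| \leq \frac{\kappa}{2}\, W
\qquad \text{on~$L$}\:.
\end{equation}

\smallskip\noindent
{\em Step~3: Realizing the approximation by a jet.} Let~$b$ be the function which
Lemma~\ref{lemshell} associates to~$\chi f$ for~$m=m_1$. We define the jet~$\bu$ by
\[ g^{11}_q(k) := \frac{2kq}{m_1}\; e^{-\varepsilon k^0}\, \slashed{b}(k) \:, \]
all other components, including those for~$-q$, being zero.
Then~$h^{11}_q(k) = 2\,(kq)\, e^{-\varepsilon k^0}\, b(k)$. This function has compact support,
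and it vanishes at~$k=p-q/2$ if~$pq=0$. So~$\bu$ is retarded and phase-free.
By~\eqref{Pdef} and Lemma~\ref{lemshell},
\[ r_\bu(\xi) = e^{\frac{i}{2}q\xi} \int \big( b(k)\,\xi \big)\, e^{ik\xi}\, d\mu_{m_1}(k)
= e^{\frac{i}{2}q\xi}\: t\, \chi(t)\, f(\xi) \:. \]
The jet~$\verr := \tilde{\bv} - \bv + \bu$ is phase-free, and~$r_{\bv+\verr} = r_{\tilde{\bv}} + r_\bu$.
Adding~\eqref{half1} and~\eqref{half2} proves~(b).

\smallskip\noindent
{\em Proof of}~(c). We first check that~$r_\bv$ is bounded. For~$\xi \in L$, the
derivative of the phase~$k\xi = -\omega t - \vec{k}\cdot\vec{\xi}$ with respect to~$\vec{k}$ in the
direction~$\vec{\xi}/|t|$ has modulus at least~$|t|\,(1-|\vec{k}|/\omega) \geq |t|\, m_\alpha^2/(2\omega^2)$.
By~\eqref{eta1} and~\eqref{nopole}, the amplitudes in~\eqref{Pdef} and their first
derivatives are bounded by a polynomial times~$e^{-\varepsilon\omega}$.
One integration by parts thus gives~$\scrP\bv = O(1/|t|)$ on~$L$, and~$\scrG\bv$ was estimated in Step~1.
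Hence~$\bv$ and~$\verr$ have bounded residuals and define vectors in~$\mathfrak{h}$.
Now~(b) and~\eqref{Bsup} show that~$\|\bv+\verr\|_{\mathfrak{h}} \leq C\kappa$, with~$C$ independent
of~$\kappa$. So the jets~$\verr$ converge, and~$\bv+\bw$ is the zero vector of~$\mathfrak{h}$,
which is the class of the homogeneous solutions.
\end{proof}

The number~$\kappa$ may be chosen after~$\varepsilon$. With~$\kappa = e^{-\lmin/\varepsilon}$,
for example, the residual vanishes to every order in~$\varepsilon/\lmin$.

The theorem also gives the multitude of solutions found in~\cite{source}.
Let~$A \neq 0$, and choose cutoff functions whose limits~$\eta_\infty$ are non-zero
and have disjoint supports. By~\eqref{Phi}, the corresponding functions~$\Phi$ are linearly
independent. Since the corrections do not change~$\Phi$, the solutions are linearly independent jets.
For the opening angle~$\vartheta = (\varepsilon/\lmin)^{1/2}$, the sphere has room
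for~$N \simeq \lmin/\varepsilon$ such supports.

\section{Concluding Remarks} \label{secconclude}
\subsection{Why the Residual Cannot Vanish}
The regularization makes~$\scrP\bv$ real analytic, whereas the phase in~\eqref{Gv}
involves a cutoff function. This prevents us from setting~$\kappa=0$.

\begin{Prp} \label{prpnogo}
In the setting of Theorem~\ref{thmmain}, assume that~$A \neq 0$ and that~$\eta_\infty$
vanishes on a non-empty open set, but not identically. Let~$\verr$ be a phase-free
retarded jet for which~$\scrP\verr$ is real analytic on~$M$. Then the residual
of~$\bv+\verr$ is not identically zero on~$L \cap \{t>2\lmin\}$.
In particular, $B(\bv+\verr, \bv+\verr)>0$ if~$|c_2|<c_1$.
\end{Prp} \noindent
The analyticity assumption holds whenever the Fourier transform of~$\scrP\verr$ decays
exponentially. In~\cite[proof of Lemma~8.2]{source}, this decay is taken to hold for all
retarded jets.

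\begin{proof}
On the connected analytic manifold~$\{\xi^2=0,\ t>0\}$ we consider the functions
\[ X := \Tr \big( \slashed{\xi}\, \scrP(\bv+\verr) \big) \qquad \text{and} \qquad
Y := -i\, (A\xi)\, \sinc(q\xi/2)\, \Tr \big( \slashed{\xi}\, P(\xi) \big) \:. \]
Both are real analytic, by assumption and because the integrands of~$\scrP\bv$ and~$P$
decay exponentially. None of the factors of~$Y$ vanishes identically. For the last one,
this follows from spherical symmetry, which gives
\[ \Tr \big( \slashed{\xi}\, P(\xi) \big) = 4t \sum_\alpha \int k^0\, e^{\varepsilon k^0}\, d\mu_{m_\alpha}(k) + O(t^2)
\qquad \text{as~$t \searrow 0$}\:. \]
Hence~$Y$ does not vanish on any non-empty open set.

If the residual were zero for~$t>2\lmin$, then~\eqref{Gv} would give~$X = \eta_\infty(\vec{n})\, Y$
there. Thus~$X$ would vanish on an open set, and hence identically. But then~$Y$ would vanish
on the open set where~$t>2\lmin$ and~$\eta_\infty(\vec{n}) \neq 0$, a contradiction.
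The last claim follows from the Schwarz inequality.
\end{proof}

\subsection{The Size of the Correction}
Like~\cite[Theorem~10.1]{source}, Theorem~\ref{thmmain} is an existence statement and
contains no bound on~$\verr$. In~\cite{source} the parameters~$q$, $\vartheta$ and~$\omega_{\min}$
are restricted in terms of~$\lmin$, and a scaling argument for the derivatives of the correction
is indicated, in order to control the mass cone expansion. Our proof needs no such
restrictions, but it also gives no such bounds. Estimating the correction uniformly
in~$\varepsilon$ by our method would require a quantitative version of Lemma~\ref{lemdense}.

\end{document}
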